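# Fronts of the bistable porous medium equation: position up to $o(\varepsilon)$ and optimal global convergence rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t=\varepsilon\Delta u^m+\varepsilon^{-1}f(u)$ with Neumann conditions, an unbalanced bistable $f$, any $m>1$, and initial data independent of $\varepsilon$. While the limit interface is smooth, we show that the layer has thickness of order $\varepsilon$ and the profile of the travelling wave. We locate its level sets and its free boundary up to $o(\varepsilon)$. We then prove convergence for all times, past singularities and contact with the boundary. The rate is $\varepsilon|\ln\varepsilon|$ in convex domains and $\varepsilon^{2/3}$ in general domains, and both rates are optimal.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a smooth bounded domain and let $m>1$. Let $u^\varepsilon$ solve
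$$\mathcal Lu:=\varepsilon u_t-\varepsilon^2\Delta u^m-f(u)=0\ \text{ in }\Omega,\qquad \partial_\nu u^m=0\ \text{ on }\partial\Omega,\qquad u(\cdot,0)=u_0.$$
Our hypotheses on $f$ and $u_0$ are those of Alfaro and Hilhorst [1].

- $f$ is smooth with exactly three zeros $0<a<1$. Moreover $f'(0)<0$, $f'(1)<0$, $\mu:=f'(a)>0$ and $\int_0^1u^{m-1}f(u)\,du>0$.
- $u_0\in C^2(\overline\Omega)$ is nonnegative with compact support in $\Omega$. The set $\Gamma_0=\{u_0=a\}$ is a smooth closed hypersurface bounding $\Omega_0=\{u_0>a\}$, and $\nabla u_0\ne0$ on $\Gamma_0$.

There is a unique travelling wave $(c,U)$ [15] with
$$(U^m)''+cU'+f(U)=0,\qquad U(-\infty)=1,\quad U(0)=a,\quad U(+\infty)=0.$$
Its speed $c$ is positive. For some $\omega>0$ we have $U'<0$ on $(-\infty,\omega)$, $U=0$ on $[\omega,\infty)$, and $(U^m)'(\omega)=0$.

Let $d$ be the signed distance to $\Gamma_0$, negative in $\Omega_0$. Motion with normal speed $c$ gives the hypersurfaces $\Gamma_t=\{d=ct\}$. Let $T^{\max}$ be the first time at which this motion becomes singular or reaches $\partial\Omega$. Put
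$$t^\varepsilon=\mu^{-1}\varepsilon|\ln\varepsilon|.$$

### Previous results

The main theorem of [1] assumes $m\ge2$ and $t^\varepsilon\le t\le T<T^{\max}$. It shows that $u^\varepsilon$ is close to $1$ at distance $C\varepsilon|\ln\varepsilon|$ inside $\Gamma_t$, and close to $0$ at any *fixed* distance outside. It gives no rate outside, and so no rate for the thickness of the layer. To my knowledge it is still the best estimate for this problem. Feireisl [12] had studied the singular limit in $\mathbb R^N$.

More is known for neighbouring problems.

- For the nearly balanced Allen–Cahn equation, Alfaro, Hilhorst and Matano [3] proved $O(\varepsilon)$ bounds on thickness and position. Alfaro and Matano [4] identified the profile around a level set of the solution.
- In the balanced case, nondegenerate nonlinear diffusion is treated in [11], and porous medium diffusion is treated formally in [16].
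- For the present equation with $\varepsilon=1$ and $t\to\infty$, Gárriz [14] proved convergence to the wave in dimension one. Du, Gárriz and Quirós [10] did so for radial solutions, with a logarithmic curvature shift, and located nonradial fronts up to a bounded error. These results concern a fixed datum and leave the phase undetermined.

### New results

Put $D(u)=mu^{m-1}$ and define $J$ on $(0,1)$ by $J(U)=-(U^m)'$. Set
$$\rho(u)=\exp\Big(-\int_a^u\frac{Df}{J^2}\Big)\in(0,1],\qquad \kappa=\frac{\int_0^1D\rho}{\int_0^1\rho}.$$
Let $\Phi:\mathbb R\to(0,1)$ be the increasing diffeomorphism with inverse
$$\Phi^{-1}(u)=(u-a)\exp\int_a^u\Big(\frac{\mu}{f(s)}-\frac1{s-a}\Big)ds.$$
Thus $\mu r\Phi'(r)=f(\Phi(r))$, $\Phi(0)=a$ and $\Phi'(0)=1$.

**Proposition.** There is exactly one solution $\Psi$ of $\Psi_s=(\Psi^m)_{zz}+f(\Psi)$ on $\mathbb R^2$ such that, for some $B\geq0$,
$$\Phi(-e^{\mu s}z-Be^{2\mu s})\le\Psi(z,s)\le\Phi(-e^{\mu s}z+Be^{2\mu s}).\tag{1}$$
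There is a constant $\xi_*=\xi_*(m,f)$ such that $\sup_z|\Psi(z,s)-U(z-cs-\xi_*)|\to0$ as $s\to+\infty$.

Fix $T<T^{\max}$. For some $r_0>0$, the collar $\{-r_0\le d\le cT+r_0\}$ lies in $\Omega$, and both $d$ and the nearest point projection $\pi$ onto $\Gamma_0$ are smooth there. Let $k_i$ be the principal curvatures of $\Gamma_0$, positive when $\Omega_0$ is a ball. Define
$$\alpha(x)=\frac1\mu\ln|\nabla u_0(\pi(x))|,\qquad \Lambda(x,t)=\frac1c\sum_{i=1}^{N-1}\ln\big(1+ct\,k_i(\pi(x))\big).$$
Extend both to $\overline\Omega$ by multiplying by a smooth cutoff supported in the collar and equal to $1$ for $-r_0/2\le d\le cT+r_0/2$. Finally put
$$h=\xi_*+c\alpha-\kappa\Lambda,\qquad X^\varepsilon(x,t)=\frac{d(x)-ct}{\varepsilon}-h(x,t).$$

**Theorem 1.** Let $m>1$ and $T<T^{\max}$, and let $L_\varepsilon\to\infty$ as $\varepsilon\to0$.

**(a)** Uniformly on $\overline\Omega\times[0,T]$,
$$u^\varepsilon(x,t^\varepsilon+t)-\Psi\Big(\frac{d(x)}\varepsilon+\kappa\Lambda(x,t),\ \frac t\varepsilon+\alpha(x)\Big)\longrightarrow0.$$

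**(b)** Uniformly on $\overline\Omega\times[\varepsilon L_\varepsilon,T]$, we have $u^\varepsilon(x,t^\varepsilon+t)-U(X^\varepsilon(x,t))\to0$.

**(c)** Let $\eta>0$. For small $\varepsilon$ and $t\in[\varepsilon L_\varepsilon,T]$, the value $u^\varepsilon(x,t^\varepsilon+t)$ is positive if $X^\varepsilon\le\omega-\eta$. It is zero if $X^\varepsilon\ge\omega+\eta$ and $\operatorname{dist}(x,\operatorname{supp}u_0)\ge\eta\varepsilon$.

**(d)** There is $C$ such that, for small $\varepsilon$, $|u^\varepsilon(x,t)-\mathbf 1_{\{d(x)<ct\}}|\le\varepsilon$ whenever $C\varepsilon|\ln\varepsilon|\le t\le T$ and $|d(x)-ct|\ge C\varepsilon|\ln\varepsilon|$.

By (a), for all $t\in[t^\varepsilon,T]$ the layer $\{\eta\le u^\varepsilon\le1-\eta\}$ lies within $C_\eta\varepsilon$ of $\Gamma_{t-t^\varepsilon}$. By (b), for $l\in(0,1)$ and $t\in[2t^\varepsilon,T]$, the points where $u^\varepsilon(x,t)=l$ satisfy, uniformly,
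$$d(x)=ct-\frac c\mu\varepsilon|\ln\varepsilon|+\varepsilon\Big[U^{-1}(l)+\xi_*+\frac c\mu\ln|\nabla u_0|-\frac\kappa c\sum_i\ln(1+ctk_i)\Big]+o(\varepsilon),\tag{2}$$
with $\nabla u_0$ and $k_i$ evaluated at $\pi(x)$. In particular the thickness is exactly of order $\varepsilon$. By (c), away from $\operatorname{supp}u_0$ the free boundary obeys (2) with $\omega$ in place of $U^{-1}(l)$.

The next theorem removes the restriction $T<T^{\max}$. Let $\operatorname{dist}_\Omega$ be the geodesic distance in $\overline\Omega$, and put $d_\Omega=\operatorname{dist}_\Omega(\cdot,\Omega_0)$.

**Theorem 2.** Let $m>1$. There are constants $C_0=C_0(\Omega,m,f)$, with $C_0=0$ if $\Omega$ is convex, and $C$ with the following property. Put
$$e_\varepsilon(t)=C_0\varepsilon^{2/3}t+C\varepsilon|\ln\varepsilon|.$$
For small $\varepsilon$ and all $t\ge C\varepsilon|\ln\varepsilon|$,
$$|u^\varepsilon(x,t)-1|\le\varepsilon\ \text{ if }d_\Omega(x)\le ct-e_\varepsilon(t),\qquad u^\varepsilon(x,t)\le\varepsilon\ \text{ if }d_\Omega(x)\ge ct+e_\varepsilon(t).$$

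By (2), the order $\varepsilon|\ln\varepsilon|$ can never be improved. The exponent $2/3$ is also optimal.

**Theorem 3.** Let $\Omega=\{1<|x|<2\}\subset\mathbb R^2$. For every $m>1$ and every admissible $f$, there are an admissible $u_0$, numbers $t_2,\lambda_*>0$ and points $x_\varepsilon\in\overline\Omega$ such that
$$d_\Omega(x_\varepsilon)\le ct_2-\lambda_*\varepsilon^{2/3}\qquad\text{and}\qquad u^\varepsilon(x_\varepsilon,t_2)\to0.$$

The main obstacle in [1] is the construction of positive supersolutions close to the sharp wave. We obtain them by shifting the flux $J$ in the variable $u$, which makes the method of Fife and McLeod [13] work despite the degeneracy. We also use the ODE barriers of [2, 3, 8], a sliding argument in the spirit of Berestycki and Hamel [5], and Calabi's support functions [6]. The exponent $2/3$ is familiar from diffraction and from the formal theory of rotating waves [18].

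## 2. Preliminaries

Constants $C$ are independent of $\varepsilon$ and may change from line to line.

**The flux.** The wave equation reads
$$J'=c-Df/J,\qquad J(0)=J(1)=0.\tag{3}$$
Near $1$ the orbit is the unstable manifold of a hyperbolic saddle, so $J$ is $C^1$ there and $J'(1)<0$. On $(0,a)$ we have $J'\ge c$. Hence $J\ge cu$ and $Df/J=O(u^{m-1})$ there. So $J\in C^1[0,1]$ and $J'(0)=c$.

**Standard facts.** We use the following.

**(F1)** The solution $u^\varepsilon$ is continuous. It is the decreasing limit, uniform on bounded time intervals, of positive classical solutions with smooth data decreasing to $u_0$ (see [1, 19]).

**(F2)** Uniformly bounded nonnegative weak solutions of $v_s=\Delta v^m+f(v)$ are locally equicontinuous [9]. Their locally uniform limits are weak solutions.

**(F3)** Two bounded weak solutions satisfy Kato's inequality in distributions [7, 17]:
$$\partial_s(v_1-v_2)_+\le\Delta(v_1^m-v_2^m)_++\mathbf 1_{\{v_1>v_2\}}\big(f(v_1)-f(v_2)\big).$$
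Testing with $\exp(-\sqrt{1+|y|^2})$ gives the comparison principle on $\mathbb R^N$.

**Barriers.** Let $O$ be relatively open in $\overline\Omega$, and let $w\ge0$ be continuous on $\overline O\times[t_1,t_2]$. We call $w$ a *lower barrier* if, at each point of $O\times(t_1,t_2]$ where $w>0$, it is touched from below by a $C^{2,1}$ function $\tilde w$ such that $\mathcal L\tilde w\le0$ at that point, and also $\partial_\nu\tilde w\le0$ if the point lies on $\partial\Omega$. An *upper barrier* is positive everywhere and is touched from above with the reverse inequalities.

**Lemma 1.** Consider the parabolic boundary formed by $\{t=t_1\}$ and the relative boundary of $O$. A lower barrier that is $\le u^\varepsilon$ there is $\le u^\varepsilon$ everywhere. An upper barrier that is $>u^\varepsilon$ there is $\ge u^\varepsilon$ everywhere.

*Proof.* By (F1) it suffices to compare with a positive classical solution $u$. Suppose that $e^{-Kt}(w-u)$ has a positive maximum for a lower barrier $w$. At that point,
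$$\nabla\tilde w=\nabla u,\qquad \Delta\tilde w\le\Delta u,\qquad \tilde w_t-u_t\ge K(w-u).$$
This also holds on $\partial\Omega$. There the boundary inequality forces the gradient of $\tilde w-u$ to vanish, so its Hessian is nonpositive on a half-space of directions, hence on all directions.

Write $\Delta u^m=D(u)\Delta u+D'(u)|\nabla u|^2$. Then $\mathcal L\tilde w\le0$ gives $\tilde w_t-u_t\le K_0(w-u)$, where $K_0$ depends only on $\varepsilon$, $u$ and $\sup w$. Taking $K>K_0$ gives a contradiction. Upper barriers are treated in the same way. ∎

## 3. A family of profiles

Choose $\beta,\eta_0>0$ with $f'\le-2\beta$ on $[0,2\eta_0]\cup[1-2\eta_0,1+2\eta_0]$. For $|q|\le q_*\le\eta_0/2$, define
$$Z_q(s)=\int_s^a\frac{D(r+q)}{J(r)}\,dr,\qquad \max(0,-q)<s<1.$$
Let $S_q=Z_q^{-1}$ and $W_q=S_q+q$.

If $q>0$, then $W_q$ decreases on $\mathbb R$ from $1+q$ to $q$. If $q\le0$, it reaches $0$ at some $\omega_q\le\omega$, and we extend it by $0$. We have $W_0=U$. By monotonicity in $z$, the map $q\mapsto W_q$ is continuous for the uniform norm.

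We drop the index $q$ when convenient. Where $W>0$,
$$W'=-J(S)/D(W),\qquad (W^m)''=-J'(S)W'.$$
By (3), the residual is
$$\mathcal R_q:=(W^m)''+cW'+f(W)=f(S+q)-\frac{D(S)}{D(S+q)}f(S).$$

**Lemma 2.** Let $\gamma=\frac12\min(1,m-1)$. If $\eta_0$ and $q_*$ are small, there are $C,\lambda,z_0,K>0$ such that the following hold for $0<|q|\le q_*$.

1. $\mathcal R_q/q\le-\beta+C|W'|$ where $W>0$.
2. $\partial_qW\le C+C|q|^{\gamma-1}|W'|$ where $W>0$.
3. For $|z|\ge z_0$, we have $|W'|\le Ce^{-\lambda|z|}$ and $|W-\mathbf 1_{\{z<0\}}|\le|q|+Ce^{-\lambda|z|}$. In particular, $z^2|W'|\le C(1+|W'|)$ where $W>0$.
4. For $q>0$, we have $W_q(z-Kq)\ge U(z)+q/2$ and $W_{-q}(z+Kq)\le(U(z)-q/2)_+$.

*Proof.* (1) Write
$$\frac{\mathcal R_q}q=\frac{f(S+q)-f(S)}q+f(S)\frac{D(S+q)-D(S)}{qD(S+q)}.$$
If $S\le\eta_0$, the first term is at most $-2\beta$ and the second is nonpositive. If $S\ge1-\eta_0$, the first is at most $-2\beta$ and the second is at most $C\eta_0\le\beta$. Otherwise both terms are bounded and $|W'|\ge1/C$.

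(2) Differentiating $Z_q(S)=z$ gives
$$\partial_qS=|W'|\int_S^a\frac{D'(r+q)}{J(r)}\,dr.$$
This is nonpositive if $S\ge a$. If $S<a$, the part of the integral with $r\ge2|q|$ is at most
$$C\int_{2|q|}^ar^{m-3}dr\le C|q|^{\gamma-1}.$$
The part with $S<r<2|q|$ is at most $D(3|q|)/(cS)$. If $q>0$, then $|W'|\le CS/D(q)$, so this part contributes at most $C$ to $\partial_qS$. If $q<0$, then $S>|q|$, so this part is at most $C|q|^{m-2}\le C|q|^{\gamma-1}$.

(3) For $z\le0$, use $|z|\le C(1+|\ln(1-S)|)$ and $|W'|\le C(1-S)$. For $z>\omega$ and $q<0$, we have $W=0$. For $z>0$ and $q>0$, the definition of $Z_q$ gives $z\le C_1+C_1q^{m-1}|\ln S|$. So for $z\ge2C_1$,
$$S\le\exp\big(-q^{1-m}z/(2C_1)\big),\qquad |W'|\le Cq^{1-m}S\le Ce^{-z/(4C_1)}.$$

(4) For $z\ge0$, the monotonicity of $Z_q$ in $q$ gives $W_q\ge U+q$ and $W_{-q}\le(U-q)_+$.

On $(a,1)$ we have $Z_{\pm q}/Z_0=1+O(q)$. Hence, for $z\le0$,
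$$|S_{\pm q}(z)-U(z)|\le Cq|z|e^{-|z|/C}.$$
This is at most $q/2$ for $z\le-R$, with $R$ fixed. On $[-R,0]$ it is at most $Cq$. That error is compensated by a shift $Kq$, because $|W'|\ge1/C$ on a fixed neighbourhood of $[-R,0]$. ∎

Given a starting time $t_*$, put $\tau=(t-t_*)/\varepsilon$. For $p_0>0$ and $p_1\ge0$ with $p_0+p_1\le q_*$, set
$$p(\tau)=p_0e^{-b\tau}+p_1,\qquad \sigma(\tau)=Kp(0)+K\int_0^\tau\big(p+|p'|p^{\gamma-1}\big).$$
Then
$$0\le\sigma\le C(p_0+p_1)^\gamma+Kp_1\tau.\tag{4}$$
For a $C^{2,1}$ function $\theta(x,t)$, called the *phase*, define
$$w^\pm=W_{\pm p}(\theta\mp\sigma),$$
$$E[\theta]=\varepsilon\theta_t+c+J'(S)\big(\varepsilon^2|\nabla\theta|^2-1\big)-D(W)\,\varepsilon^2\Delta\theta.$$
Here and below $S$, $W$ and $W'$ have index $\pm p$ and argument $\theta\mp\sigma$.

**Lemma 3.** Let $b$ be small and $K$ large, depending only on $m$ and $f$. Then, where $w^\pm>0$,
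$$\pm\mathcal Lw^\pm\ge\tfrac12\beta p\mp|W'|\,E[\theta].\tag{5}$$
At $t=t_*$ we have $w^+\ge U(\theta)+p_0/2$ and $w^-\le(U(\theta)-p_0/2)_+$.

*Proof.* Direct computation, with $q=\pm p$, gives
$$\pm\mathcal Lw^\pm=|W'|\big(\sigma'\mp E[\theta]\big)+p'\,\partial_qW-p\,\mathcal R_q/q.$$
By Lemma 2(1), Lemma 2(2) and $-bp\le p'\le0$, this is at least
$$|W'|\big(\sigma'\mp E[\theta]-Cp-C|p'|p^{\gamma-1}\big)+(\beta-Cb)p.$$
This proves (5). The last assertion is Lemma 2(4). ∎

## 4. Generation of the layer

Let $Y(\tau;\xi)$ solve $Y_\tau=f(Y)$ with $Y(0;\xi)=\xi$. For $\xi\in(0,1)$,
$$Y(\tau;\xi)=\Phi\big(e^{\mu\tau}\Phi^{-1}(\xi)\big).\tag{6}$$
Put $M=1+\max(1,\|u_0\|_\infty)$. Comparison gives
$$u^\varepsilon\le Y(t/\varepsilon;M)\le1+Ce^{-\beta t/\varepsilon}.\tag{7}$$
The next lemma extends the bounds of [2] from $m\ge2$ to $m>1$.

**Lemma 4.** There is $B$ such that, for small $\varepsilon$, $0\le t\le\frac32t^\varepsilon$ and $\tau=t/\varepsilon$,
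$$Y\big(\tau;(u_0-B\varepsilon^2e^{\mu\tau})_+\big)\le u^\varepsilon\le Y\big(\tau;u_0+B\varepsilon^2e^{\mu\tau}\big).$$

*Proof.* We first show that, for $0<\xi\le M$,
$$0<Y_\xi\le Ce^{\mu\tau}Y/\xi\le Ce^{\mu\tau},\qquad |Y_{\xi\xi}|\le Ce^{\mu\tau}Y_\xi.\tag{8}$$
For the first bound there are three cases.

- If $\xi\le a/2$, use $Y_\xi=f(Y)/f(\xi)$.
- If $a/2\le\xi\le(1+a)/2$, use (6) and $\Phi'\le C\Phi$.
- For larger $\xi$, the quantity $Y_\xi=\exp\int_0^\tau f'(Y)$ is bounded, since $Y$ enters $[1-\eta_0,1+\eta_0]$ in bounded time.

The second bound follows from $Y_{\xi\xi}/Y_\xi=\int_0^\tau f''(Y)Y_\xi$.

Let $\xi=u_0\pm B\varepsilon^2e^{\mu\tau}$ and $w=Y(\tau;\xi)$. Note that $\varepsilon^2e^{\mu\tau}\le\varepsilon^{1/2}$. Where $\xi>0$,
$$\mathcal Lw=\varepsilon^2Y_\xi\Big[\pm B\mu e^{\mu\tau}-D(Y)\Big(\Delta u_0+\frac{Y_{\xi\xi}}{Y_\xi}|\nabla u_0|^2\Big)-D'(Y)Y_\xi|\nabla u_0|^2\Big].$$
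The middle term is $O(e^{\mu\tau})$. The last term has the right sign for the lower barrier.

For the upper barrier, extend $u_0$ by zero to a nonnegative $C^2$ function on $\mathbb R^N$. Taylor's formula gives $|\nabla u_0|^2\le Cu_0\le C\xi$. By (8), the last term is then $O(e^{\mu\tau}Y^{m-1})$.

Both functions are constant in $x$ near $\partial\Omega$. Take $B$ large and apply Lemma 1. ∎

We have $|u_0-a|\ge|d|/C$ on $\overline\Omega$. Hence Lemma 4, (6), (7) and the monotonicity of $Y$ in $\xi$ give the following. For all $\eta,L>0$ there is $R$ such that, for small $\varepsilon$,
$$|u^\varepsilon(x,t^\varepsilon+t)-\mathbf 1_{\{d(x)<0\}}|\le\eta\quad\text{if }|d(x)|\ge R\varepsilon,\ 0\le t\le\varepsilon L.\tag{9}$$

*Remark.* At time $t^\varepsilon$ and distance $O(\varepsilon|\ln\varepsilon|)$ from $\Gamma_0$, Lemma 4 gives $u^\varepsilon\le\Phi(C|\ln\varepsilon|)\le1-|\ln\varepsilon|^{-C'}$. So the bound $u^\varepsilon\ge1-2\varepsilon$, stated in the arXiv version of [1] from time $t^\varepsilon$ on, needs an additional waiting time. Theorem 1(d) gives it in that form.

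### Proof of the Proposition

**Uniqueness.** Let $n$ be a unit vector. Let $v_1,v_2$ solve $v_s=\Delta v^m+f(v)$ on $\mathbb R^N\times\mathbb R$ and satisfy (1) with $z=y\cdot n$.

If $e\cdot n>0$, then (1) gives $v_1(y+e,s)\le v_2(y,s)$ for all sufficiently negative $s$. By (F3), this holds for all $s$. By continuity it also holds when $e\cdot n=0$. Exchanging $v_1$ and $v_2$, we find that they coincide and depend only on $(y\cdot n,s)$.

**Existence.** Let $x_\varepsilon\in\Gamma_0$ tend to $\bar x$, and let $n$ be the outer normal at $\bar x$. Put
$$v^\varepsilon(y,s)=u^\varepsilon\big(x_\varepsilon+\varepsilon y,\ t^\varepsilon+\varepsilon(s-\alpha(\bar x))\big).$$
With $g=|\nabla u_0(\bar x)|$, we have $u_0(x_\varepsilon+\varepsilon y)=a-\varepsilon g\,y\cdot n+o(\varepsilon)$, and $e^{\mu\tau}=e^{\mu s}/(\varepsilon g)$ in Lemma 4.

By (F2), subsequences of $v^\varepsilon$ converge locally uniformly to solutions. By Lemma 4 and (6), every limit satisfies (1) with constant $B/g^2$. Hence $\Psi$ exists, and $v^\varepsilon\to\Psi(y\cdot n,s)$ along every such sequence.

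Combining this with (9), (1) and the compactness of $\Gamma_0$, we get, for each fixed $L$,
$$\sup_{x\in\overline\Omega,\ 0\le t\le\varepsilon L}\big|u^\varepsilon(x,t^\varepsilon+t)-\Psi(d/\varepsilon,\ t/\varepsilon+\alpha)\big|\to0.\tag{10}$$

**Convergence to the wave.** Put $V(z,s)=\Psi(z+cs,s)$. Use Lemma 3 with $\varepsilon=1$, $p_1=0$ and phases $z-cs-\xi$, for which $E=0$. The proof of Lemma 1 applies on $\mathbb R$. Indeed, $\Psi$ is positive and classical, and by (1) the ordering holds for large $|z|$ on bounded time intervals.

Starting at $s=0$, we obtain $A$ such that
$$W_{-p(s)}(z+A)\le V(z,s)\le W_{p(s)}(z-A)\quad(s\ge0),\qquad p(s)\to0.\tag{11}$$
Starting at any time with $p_0$ small, and using (4), we also obtain stability. If $V(\cdot,s)$ is sufficiently close to $U(\cdot-\xi)$ in the uniform norm at one time, it stays close at all later times. So it suffices to prove convergence along one sequence of times.

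Let $\mathcal A$ be the set of locally uniform limits of $V(z,s+s_j)$ with $s_j\to\infty$. It is nonempty, compact and invariant under time shifts. Its elements lie between $U(z+A)$ and $U(z-A)$. Let $\xi_*$ be the least $\xi$ such that $v\le U(z-\xi)$ for all $v\in\mathcal A$. Put
$$I=\{z:\ \eta_0\le U(z-\xi_*)\le1-\eta_0\}.$$

Suppose that no $v\in\mathcal A$ touches $U(\cdot-\xi_*)$ on $I\times\{0\}$. By compactness and invariance, there is $\xi<\xi_*$ such that $\tilde U=U(\cdot-\xi)$ satisfies
$$v\le\tilde U\ \text{ on }I\times\mathbb R\ \text{ for all }v\in\mathcal A,\qquad |\tilde U-U(\cdot-\xi_*)|\le\eta_0.$$
Wherever $v>\tilde U$, both values then lie in $[0,2\eta_0]$ or both lie in $[1-2\eta_0,1]$.

The function $P(s)=\int_{\mathbb R}(v-\tilde U)_+\,dz$ is bounded on $\mathbb R$, because $v\le U(\cdot-\xi_*)$. Integrating (F3) in the moving frame gives $P'\le-2\beta P$. Hence $P\equiv0$ for every $v\in\mathcal A$, contradicting the minimality of $\xi_*$.

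So some $v\in\mathcal A$ touches $U(\cdot-\xi_*)$ on $I\times\{0\}$. Near any contact point with $z<\xi_*+\omega$, both functions are positive classical solutions. By the strong maximum principle, the contact set at time $0$ is open and closed in $(-\infty,\xi_*+\omega)$. Both functions vanish beyond that interval, so $v(\cdot,0)=U(\cdot-\xi_*)$. By (11), the convergence $V(\cdot,s_j)\to v(\cdot,0)$ is uniform on $\mathbb R$. ∎

## 5. Proof of Theorem 1

Curvature changes the speed by $O(\varepsilon)$, so we need a corrector. We put it in the phase, and an approximate one is enough.

**Lemma 5.** For each $\eta>0$ there is $G\in C^\infty[0,1]$, constant near $0$ and near $1$, such that
$$|JG'+(2J'-c)G-D+\kappa|\le\eta\quad\text{on }[0,1].$$

*Proof.* By (3), $(\rho J)'=\rho(2J'-c)$. So
$$G_0(u)=\frac1{\rho(u)J(u)}\int_0^u\rho\,(D-\kappa)$$
solves the equation exactly on $(0,1)$. The denominator vanishes at both ends, and so does the integral, by the definition of $\kappa$.

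Since $2J'-c\ne0$ at both ends, l'Hôpital's rule shows that $G_0$ extends continuously to $[0,1]$, with $(2J'-c)G_0=D-\kappa$ at the ends. Hence $JG_0'\to0$ there.

Define $G$ by $G(a)=G_0(a)$ and $G'=\phi G_0'$. Here $\phi\in C_c^\infty(0,1)$ rises monotonically to $1$ near $0$, equals $1$ in the middle, and falls monotonically near $1$. As $\{\phi=1\}$ exhausts $(0,1)$, we have $J(G'-G_0')\to0$ uniformly. Also $G\to G_0$ uniformly, by the second mean value theorem. ∎

**The phases.** Fix $\eta\in(0,1)$ and take $G$ from Lemma 5. Let $\chi(z)=\int_0^zG(U)$. This function is smooth, $\chi'$ and $\chi''$ are bounded, and
$$D(U)\chi''=-J(U)G'(U).$$

Let $\tilde h$ be obtained from $h$ by replacing $\ln|\nabla u_0|$ on $\Gamma_0$ with a smooth approximation, so that $|\tilde h-h|\le\eta$. Put $H=\Lambda_t$. Where $|d-ct|\le r_0/3$, we have $H=\sum_ik_i/(1+ctk_i)$ and
$$\tilde h_t=-\kappa H,\qquad \nabla d\cdot\nabla\tilde h=0,\qquad \Delta d=H+O(|d-ct|).$$

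Let $\zeta$ be smooth and nondecreasing, with $\zeta(s)=s$ for $|s|\le r_0/3$ and $\zeta'(s)=0$ for $|s|\ge2r_0/3$. With $A=1+2\|H\|_\infty$, set
$$z^\pm=\frac{\zeta(d-ct)}\varepsilon-\tilde h\mp\eta(1+At),\qquad \theta^\pm=z^\pm+\varepsilon H\chi(z^\pm).$$
These functions do not depend on $x$ near $\partial\Omega$.

Let $w^\pm$ be the functions of Lemma 3 with phases $\theta^\pm$, with $p_1=\varepsilon^{3/2}$ and with $t_*=\varepsilon L$. The numbers $p_0$ and $L$ will be chosen in this order. We compare $w^\pm$ with $u^\varepsilon(x,t^\varepsilon+t)$.

**The differential inequalities.** Write $z=z^\pm$ and $\theta=\theta^\pm$. Let $\mathcal O$ denote any term bounded by $C_\eta\varepsilon^2(1+z^2)$. Where $|d-ct|\le r_0/3$,
$$\varepsilon z_t=-c+\varepsilon\kappa H\mp\varepsilon\eta A+\mathcal O,\qquad \varepsilon^2|\nabla z|^2=1+\mathcal O,\qquad \varepsilon^2\Delta z=\varepsilon H+\mathcal O.$$
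Elsewhere these relations hold trivially, since $\varepsilon|z|\ge r_0/4$. As $|\chi(z)|\le C_\eta|z|$, it follows that
$$\varepsilon\theta_t=-c+\varepsilon H(\kappa-c\chi')\mp\varepsilon\eta A+\mathcal O,$$
$$\varepsilon^2|\nabla\theta|^2=1+2\varepsilon H\chi'+\mathcal O,\qquad \varepsilon^2\Delta\theta=\varepsilon H(1+\chi'')+\mathcal O.$$
Therefore
$$E[\theta^\pm]=\mp\varepsilon\eta A+\varepsilon H\big[\kappa+(2J'(S)-c)\chi'-D(W)(1+\chi'')\big]+\mathcal O.$$

If $S$ and $W$ are replaced by $U(z)$, the bracket has modulus at most $\eta$, by Lemma 5. By (4), the argument $\theta\mp\sigma$ differs from $z$ by at most $C_\eta\varepsilon|z|+Cp_0^\gamma+o(1)$. Also $W_q\to U$ uniformly as $q\to0$. So we can fix $p_0\le\eta$ so small that, for all small $\varepsilon$,
$$|w^\pm-U(z^\pm)|\le\eta\tag{12}$$
and the bracket has modulus at most $2\eta$ where $w^\pm>0$.

Then $\mp E[\theta^\pm]\ge\varepsilon\eta-C_\eta\varepsilon^2(1+z^2)$. By (5) and Lemma 2(3), for small $\varepsilon$,
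$$\pm\mathcal Lw^\pm\ge\tfrac12\beta\varepsilon^{3/2}+\varepsilon\eta|W'|-C_\eta\varepsilon^2(1+|W'|)\ge0.$$

**Proof of (a), (b) and (d).** Write $\Psi^\varepsilon=\Psi(d/\varepsilon+\kappa\Lambda,\ t/\varepsilon+\alpha)$. By the Proposition, we can fix $L$ such that
$$|\Psi^\varepsilon-U(X^\varepsilon)|\le p_0/8\quad\text{for }t\ge\varepsilon L.\tag{13}$$
For $t\le\varepsilon L$ we have $\Lambda=O(\varepsilon)$, so (10) gives the convergence in (a) on $[0,\varepsilon L]$. In particular,
$$|u^\varepsilon(\cdot,t^\varepsilon+\varepsilon L)-U(X^\varepsilon(\cdot,\varepsilon L))|\le p_0/4$$
for small $\varepsilon$. Moreover, $|\tilde h-h|\le\eta$ gives, uniformly,
$$U(\theta^-)-o(1)\le U(X^\varepsilon)\le U(\theta^+)+o(1).$$
Lemma 3 now gives the initial ordering, and Lemma 1 yields
$$w^-\le u^\varepsilon(x,t^\varepsilon+t)\le w^+\quad\text{on }\overline\Omega\times[\varepsilon L,T].\tag{14}$$

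By (12), on this set
$$|u^\varepsilon(x,t^\varepsilon+t)-U(X^\varepsilon)|\le\eta+\sup_{|z-z'|\le(2+AT)\eta}|U(z)-U(z')|+o(1).$$
Since $\eta$ is arbitrary, this proves (b). Together with (13) it proves (a).

For (d), use (14) with one fixed $\eta$, together with Lemma 2(3). The shift $\sigma$ is bounded, and $p\le\varepsilon/2$ after a time $C\varepsilon|\ln\varepsilon|$.

**Proof of (c).** Positivity follows from (b). Suppose that $X^\varepsilon(x_0,t)\ge\omega+\eta$ and $\operatorname{dist}(x_0,\operatorname{supp}u_0)\ge\eta\varepsilon$. Assume first that the closed ball $\mathcal B=\overline B(x_0,\eta\varepsilon/2)$ lies in $\Omega$.

We claim that $u^\varepsilon=o(1)$ on $\mathcal B\times[0,t^\varepsilon+t]$, uniformly in $(x_0,t)$. Up to time $\frac32t^\varepsilon$, Lemma 4 gives $u^\varepsilon\le B\varepsilon^{1/2}$. After that, use (b) with $\varepsilon L_\varepsilon=t^\varepsilon/2$. Indeed, $X^\varepsilon$ decreases in time and $h$ is Lipschitz, so $X^\varepsilon\ge\omega$ on $\mathcal B\times[0,t]$.

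For $k>0$, let
$$w=\big(A_1|x-x_0|^2/\varepsilon^2+k\big)^{1/(m-1)}.$$
Then $\varepsilon^2\Delta w^m\le C(m,N)A_1w$. Fix $A_1$ small. For all small $k$ we have $w\le\eta_0$ on $\mathcal B$, and so $\mathcal Lw\ge(2\beta-CA_1)w\ge0$. By the claim, $w>u^\varepsilon$ on the parabolic boundary once $\varepsilon$ is small, independently of $k$. Apply Lemma 1 and let $k\to0$. This gives $u^\varepsilon(x_0,\cdot)=0$ on $[0,t^\varepsilon+t]$.

In particular, for a small fixed $r_1$, the solution vanishes on $\{\operatorname{dist}(x,\partial\Omega)=r_1\}$ up to time $t^\varepsilon+T$. Comparison with small positive constants shows that it vanishes between this hypersurface and $\partial\Omega$. This covers the remaining points $x_0$. ∎

## 6. Proof of Theorem 2

Put $\ell=\varepsilon|\ln\varepsilon|$. Put $\delta=0$ if $\Omega$ is convex and $\delta=\varepsilon^{2/3}$ otherwise. We compare $u^\varepsilon$ with expanding balls and shrinking holes, for a metric in which the boundary is convex.

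**Lemma 6.** There is $C=C(\Omega)$ such that, for each $x_0\in\overline\Omega$, there is a continuous function $r$ on $\overline\Omega$ with
$$\operatorname{dist}_\Omega(x_0,\cdot)\le r\le(1+C\delta)\operatorname{dist}_\Omega(x_0,\cdot)$$
and with the following property. At each $x_1\ne x_0$, $r$ is touched from above by a smooth function $\psi$ which satisfies, at $x_1$,
$$\big||\nabla\psi|^2-1\big|\le C\delta,\qquad \varepsilon\Delta\psi\le C(\delta+\varepsilon/r),\qquad \partial_\nu\psi\ge0\ \text{ if }x_1\in\partial\Omega.$$

*Proof.* If $\Omega$ is convex, take $r=\psi=|x-x_0|$.

Otherwise, let $d_\partial$ be the signed distance to $\partial\Omega$, positive outside. Let $\phi$ be smooth and nondecreasing, with $\phi=0$ on $(-\infty,-2]$ and $\phi(s)=1+s$ for $s\ge0$. On a thin fixed neighbourhood $\Omega'$ of $\overline\Omega$, put
$$n=1+K_1\delta\,\phi(d_\partial/\delta).$$
On $\overline\Omega$ we have $1\le n\le1+K_1\delta$, $|\nabla n|\le C$ and $|\nabla^2n|\le C/\delta$.

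Outside $\Omega$, the nearest point projection onto $\overline\Omega$ has differential of norm at most $1+C_2d_\partial$. Take $K_1=2C_2$. For small $\delta$ and $d_\partial\ge0$,
$$(1+K_1\delta)(1+C_2d_\partial)\le1+K_1\delta+K_1d_\partial=n.$$
So projection does not increase the weighted length $\int n\,ds$ of paths in $\Omega'$.

Let $r(x)$ be the least weighted length of a path in $\overline\Omega$ from $x_0$ to $x$. A minimizer from $x_0$ to $x_1$ also minimizes in the open set $\Omega'$, so it is a smooth geodesic of $n^2|dx|^2$. Parametrize it by Euclidean arclength as $y:[0,l]\to\overline\Omega$, and put $l_1=\min(l,\sqrt\delta)$. For small $e\in\mathbb R^N$, let $\psi(x_1+e)$ be the weighted length of
$$s\mapsto y(s)+\big(1-(l-s)/l_1\big)_+e.$$
Then $\psi\ge r$ near $x_1$, with equality at $x_1$.

The first variation formula gives $\nabla\psi(x_1)=n(x_1)y'(l)$. This proves the gradient bound. It also proves the boundary inequality, because the path arrives from within $\overline\Omega$.

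Differentiating twice under the integral gives
$$|\nabla^2\psi(x_1)|\le C(l_1/\delta+1+1/l_1)\le C(\delta^{-1/2}+1/r).$$
Since $\varepsilon\delta^{-1/2}=\delta$, the lemma follows. ∎

It suffices to treat $t\le T_1=(1+\max d_\Omega)/c$. Indeed, at time $T_1$ the conclusion gives $|u^\varepsilon-1|\le\varepsilon$ everywhere. This bound persists by comparison with constants, and the second assertion is empty for $t\ge T_1$.

We use Lemma 3 with $t_*=t^\varepsilon$, $p_0=q_*/2$ and $p_1=\varepsilon^{3/2}$. Then $\sigma$ is bounded. By (7) and (9), at time $t^\varepsilon$,
$$u^\varepsilon\le1+p_0/4,\qquad |u^\varepsilon-\mathbf 1_{\{d<0\}}|\le p_0/4\ \text{ where }|d|\ge C\varepsilon.\tag{15}$$

Choose a smooth nondecreasing $F$ with $F(r)\ge r$, constant on $[0,\varepsilon/4]$, equal to $r$ for $r\ge\varepsilon$, and with $F'+\varepsilon|F''|\le C$. Consider the phases
$$\theta^\pm=\pm\frac{R_\pm(t)-F(r(x))}\varepsilon,\qquad R_\pm'=\mp c-C_1\Big(\delta+\frac\varepsilon{R_\pm}\Big).$$

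**Claim.** For large $C_1=C_1(\Omega,m,f)$ and $B_1=4/\lambda$, the functions $w^+$ and $w^-$ are upper and lower barriers as long as $R_\pm\ge B_1\ell$.

Near $x_0$ the phases are constant in $x$. Elsewhere, replacing $r$ by $\psi$ gives a function that touches $w^+$ from above, or $w^-$ from below, with the correct boundary inequality.

Where $r\ge R_\pm/2$, Lemma 6 gives
$$\pm E\le R_\pm'\pm c+C(\delta+\varepsilon/R_\pm)\le0.$$
Where $r<R_\pm/2$, we have $\pm E\le C$ and $|\theta^\pm|\ge\frac12B_1|\ln\varepsilon|$. Hence $|W'|\le C\varepsilon^2=o(p_1)$. In both cases (5) proves the claim.

**Lower bound.** Given $x$, choose $x_0$ with
$$d(x_0)\le-2B_1\ell,\qquad \operatorname{dist}_\Omega(x,x_0)\le d_\Omega(x)+2B_1\ell.$$
Take $R_-(t^\varepsilon)=B_1\ell$. At that time $U(\theta^-)$ vanishes outside $B(x_0,B_1\ell+\omega\varepsilon)$. So (15) and Lemma 3 give $w^-\le u^\varepsilon$ initially.

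For small $\varepsilon$ we have $R_-'\ge c/2$. Thus $w^-\le u^\varepsilon$ up to time $T_1$, and $\int\varepsilon/R_-\,dt\le C\ell$. Hence
$$R_-(t)\ge ct-C_1\delta t-C\ell.$$
If $d_\Omega(x)\le ct$, then $r(x)\le d_\Omega(x)+C(\Omega)c\,\delta t+C\ell$.

So, for suitable $C_0$ and $C$, the condition $d_\Omega(x)\le ct-e_\varepsilon(t)$ implies $\theta^-(x,t)\le-B_1|\ln\varepsilon|$. For $t\ge C\ell$, Lemma 2(3) gives $u^\varepsilon(x,t)\ge1-\varepsilon$, and (7) gives $u^\varepsilon\le1+\varepsilon$.

**Upper bound.** Let $d_\Omega(x_0)\ge ct_0+e_\varepsilon(t_0)$, and take $R_+(t^\varepsilon)=d_\Omega(x_0)-\ell$.

If $u^\varepsilon(x,t^\varepsilon)>p_0/4$, then $d_\Omega(x)\le C\varepsilon$ by (15). At such points $\theta^+\le C-|\ln\varepsilon|$, so $U(\theta^+)=1-o(1)$. Thus $u^\varepsilon<w^+$ everywhere at time $t^\varepsilon$.

As long as $R_+\ge B_1\ell$, the inequality $R_+'\le-c$ gives $\int\varepsilon/R_+\,dt\le C\ell$. Hence
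$$R_+(t)\ge d_\Omega(x_0)-ct-C_1\delta t-C\ell.$$
For suitable $C_0$ and $C$, it follows that $R_+\ge2B_1\ell$ up to time $t_0$. Then $\theta^+(x_0,t_0)\ge B_1|\ln\varepsilon|$, and Lemma 2(3) gives $u^\varepsilon(x_0,t_0)\le\varepsilon$ for $t_0\ge C\ell$.

In both bounds, the coefficient of $\delta t$ depends only on $\Omega$, $m$ and $f$. ∎

## 7. Proof of Theorem 3

We construct an upper barrier that turns around the hole with angular speed $c(1-\lambda_1\delta)$, where $\delta=\varepsilon^{2/3}$. Use polar coordinates $(r,\varphi)$ with $|\varphi|\le\pi$, and put $s=(r-1)/\delta$.

**Constants.** Recall that $J'\ge c$ on $[0,a]$. So we can fix a small $\mu_0>0$ such that
$$Q:=\mu_0\big(J'(S)-c/2\big)+D(W)$$
lies between two positive constants whenever $0\le S\le1$ and $S\le W\le2$.

Fix a smooth compactly supported $v$ on $[0,\infty)$ with $v(s)=s$ on $[0,1]$. Choose $k>0$ small, and then $\lambda_1>0$ small, so that for all $s\ge0$ and all such $Q$,
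$$-cs+\tfrac12ck^2v^2-kv'Q+2c\lambda_1\le-\lambda_1.\tag{16}$$
This is possible. For $s\le1$ the left side is at most $ck^2/2-k\min Q+2c\lambda_1$, and for $s\ge1$ it is at most $-c+Ck+2c\lambda_1$.

**The initial datum.** For small $\varrho>0$, let $P=(1+\varrho,0)$. Take an admissible $u_0$ with $\Omega_0=B(P,\varrho/2)$.

The tangents from $P$ to the unit circle have length $l_0=\sqrt{2\varrho+\varrho^2}$. They touch it at the angles $\pm\varphi_0$, where $\cos\varphi_0=1/(1+\varrho)$. Put
$$t_1=(l_0-\varrho/2)/c,\qquad t_2=t_1+1/c.$$
Following a tangent and then the circle gives
$$d_\Omega\le ct_1+\varphi-\varphi_0\quad\text{for }r=1,\ \varphi\ge\varphi_0.\tag{17}$$

The constant $C_0$ in Theorem 2 does not depend on $u_0$. So we can fix $\varrho$ with $\varphi_0<1$ and $C_0t_1<\lambda_1/8$. Then $e_\varepsilon(t_1)\le\lambda_1\delta/8$ for small $\varepsilon$.

The disc $B(P,l_0)$ lies in the sector $|\varphi|\le\varphi_0$, and $d_\Omega\ge|x-P|-\varrho/2$. Hence Theorem 2 gives
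$$u^\varepsilon(\cdot,t_1)\le\varepsilon\quad\text{for }|\varphi|\ge\varphi_0+\lambda_1\delta/4.\tag{18}$$

**The phase.** Define $g(r)$ by $g(1)=0$ and $g'=k\delta^{1/2}v(s)$. Then
$$g=O(\varepsilon),\qquad \varepsilon g''=k\delta v',\qquad g'(1)=g'(2)=0.$$
Put
$$A_0(r)=\Big(\frac{1-\mu_0k\delta v'}{r^{-2}+g'^2}\Big)^{1/2}=1+\delta\Big(s-\tfrac12k^2v^2-\tfrac12\mu_0kv'\Big)+O(\delta^2).$$
The expansion is uniform, because $A_0=r=1+\delta s$ outside the support of $v$.

The function $A_0$ is Lipschitz, uniformly in $\varepsilon$. Reflect it evenly at $r=1$ and $r=2$, and mollify with an even kernel at scale $\varepsilon$. This gives a smooth $A(r)$ with
$$|A-A_0|\le C\varepsilon,\qquad |A'|+\varepsilon|A''|\le C,\qquad A'(1)=A'(2)=0.$$

Let $\langle\varphi\rangle$ be smooth, even, $2\pi$-periodic, nondecreasing on $[0,\pi]$, and equal to $|\varphi|$ for $\varphi_0/2\le|\varphi|\le3$. For $t_1\le t\le t_2$, set
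$$\Theta=\langle\varphi\rangle-\varphi_0-\tfrac12\lambda_1\delta+g(r)-c(1-\lambda_1\delta)(t-t_1),\qquad \theta=A\Theta/\varepsilon.$$
Then $\partial_\nu\theta=0$ on $\partial\Omega$. Let $w^+$ be given by Lemma 3 with this phase, $t_*=t_1$, $p_0=q_*/2$ and $p_1=\varepsilon|\ln\varepsilon|$. By (4), $\sigma\le C|\ln\varepsilon|$.

**The differential inequality.** Let $\mathcal O$ now denote terms bounded by $C\varepsilon(1+|\theta|)$. Note that $\Theta$ is bounded and $|\Theta|\le C\varepsilon|\theta|$. For $\varphi_0/2\le|\varphi|\le3$,
$$\varepsilon\theta_t=-cA_0(1-\lambda_1\delta)+\mathcal O,\qquad \varepsilon^2|\nabla\theta|^2-1=-\mu_0k\delta v'+\mathcal O,\qquad \varepsilon^2\Delta\theta=k\delta v'+\mathcal O.$$
Using $A_0\le2$ and (16), we get
$$E[\theta]\le\delta\big(-cs+\tfrac12ck^2v^2-kv'Q+2c\lambda_1\big)+\mathcal O\le-\lambda_1\delta+C\varepsilon(1+|\theta|).$$
For the other angles, $\varepsilon|\theta|\ge1/C$ and $E$ is bounded, so the last bound still holds. By (5) and Lemma 2(3), for small $\varepsilon$,
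$$\mathcal Lw^+\ge\tfrac12\beta\varepsilon|\ln\varepsilon|-C\varepsilon+\big(\lambda_1\delta-C\varepsilon|\ln\varepsilon|\big)|W'|\ge0.$$

**Conclusion.** At time $t_1$, we have $\theta\to-\infty$ uniformly on $\{|\varphi|\le\varphi_0+\lambda_1\delta/4\}$. With (7), (18) and Lemma 3, this gives $u^\varepsilon<w^+$ at time $t_1$. Hence $u^\varepsilon\le w^+$ at time $t_2$.

Let $x_\varepsilon$ be the point with $r=1$ and $\varphi=\varphi_0+1-\lambda_1\delta/4$. Then $\Theta(x_\varepsilon,t_2)=\lambda_1\delta/4$. So $\theta-\sigma\to+\infty$ there, and $u^\varepsilon(x_\varepsilon,t_2)\to0$. By (17), $d_\Omega(x_\varepsilon)\le ct_2-\lambda_1\delta/4$. This proves the theorem with $\lambda_*=\lambda_1/4$. ∎
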